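\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\bc{\mathbb C}
\def\br{\mathbb R}
\def\bq{\mathbb Q}
\def\bz{\mathbb Z}
\def\co{\colon\thinspace}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\Mtwo}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4\end{pmatrix}}

\begin{document}

\title[Surface group representations with no simple loop in the kernel]
{Explicit representations of surface groups with no simple loop in the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down non-injective representations of closed surface groups into
$\SL(2,\bc)$ with torsion-free image and no simple loop in the kernel. The
verification is a count of linear equations over $\bq$, and gives a short
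proof of a theorem of Cooper and Manning in every genus at least two.
\end{abstract}

\maketitle

\section{Introduction}

A map between closed orientable surfaces which is not injective on fundamental
groups must kill an essential simple closed curve. This is a theorem of Gabai
\cite{Gabai}. The Simple Loop Conjecture \cite[Problem 3.96]{Ki} predicts the
same for maps from such a surface to an orientable $3$--manifold; see
\cite{Hass,RW,Zemke} for Seifert fibered, graph and Sol targets. With
hyperbolic targets in mind, Minsky \cite[Question 5.3]{Minsky} raised the
corresponding question for arbitrary representations into $\PSL(2,\bc)$.

Cooper and Manning showed that for representations the statement fails. Their
main result \cite[Theorem 1.1]{CM} is the existence assertion below, for
$g\ge4$.

\begin{theorem}\label{mainthm}
For a closed orientable surface $\Sigma$ of genus $g\ge2$ there is a
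representation $\theta\co\pi_1\Sigma\to\SL(2,\br)\subset\SL(2,\bc)$ with the
following properties.
\begin{enumerate}
\item\label{notinject} The kernel of $\theta$ is nontrivial.
\item\label{nokill} No element represented by an essential simple closed curve
is sent to $I$ or to $-I$.
\item\label{notorsion} The only element of finite order in the image of
$\theta$ is $I$.
\end{enumerate}
One such $\theta$ has all its matrix entries in the number field
$\bq(2^{1/(2g-1)})$. There are also uncountably many representations satisfying
\eqref{notinject}--\eqref{notorsion} with pairwise distinct characters.
\end{theorem}

The proof computes the dimension of a vector space attached to a single
representation. Let $K$ be a subfield of $\br$. The case $K=\bq$ suffices for
everything except the last sentence of the theorem. Put
\[
M(r,x)=\Mtwo{r}{x/r}{0}{1/r},\qquad
B=\{\,M(r,x)\mid r\in K,\ r>0,\ x\in\br\,\}.
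\]
The matrix $M(r,x)$ acts on the line as $z\mapsto r^2z+x$, and $B$ is a group.
Given a representation $\rho\co\pi_1\Sigma\to B$, write
$\rho(\gamma)=M(r(\gamma),x(\gamma))$. Call $\rho$ \emph{admissible} if
$r(\gamma)\ne1$ for every $\gamma$ which is nonzero in $H_1(\Sigma;\bz)$, and
define
\[
d(\rho)=\dim_K\,\operatorname{span}_K\{\,x(\gamma)\mid\gamma\in\pi_1\Sigma\,\}.
\]
The span is already generated by the values of $x$ on $2g$ generators of
$\pi_1\Sigma$. The surface relation imposes one linear equation on these
values. Killing a separating curve imposes two, one from each side.

\begin{theorem}\label{maintech}
Let $g\ge2$ and let $\rho\co\pi_1\Sigma\to B$ be admissible. If $\rho$ kills an
essential simple closed curve, then $d(\rho)\le 2g-2$.
\end{theorem}

Theorem \ref{mainthm} is deduced as follows. Proposition \ref{construct} gives
an admissible $\theta$ with $d(\theta)=2g-1$. The group $B$ is torsion-free
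(Lemma \ref{groupB}), which gives \eqref{notorsion} and excludes $-I$ from the
image. Theorem \ref{maintech} then gives \eqref{nokill}. Finally, no
representation into $B$ is injective (Lemma \ref{noninj}), which is
\eqref{notinject}. The two supplementary assertions come from choosing the
parameters in Proposition \ref{construct}.

The proof in \cite{CM} rests on the irreducibility of a hypersurface in the
character variety. Other answers to Minsky's question were given by Louder
\cite{Louder} using limit groups, by Calegari \cite{Calegari} using stable
commutator length, by Button \cite{Button} using embeddings of amalgamated
products, and by Mann \cite{Mann} using a construction of DeBlois and Kent
\cite{DK} with a transcendental parameter.

The closest work, and the simplest earlier proof known to us, is that of
DeBlois and Gomez \cite{DG}. They obtain
\eqref{notinject}--\eqref{notorsion} for all $g\ge2$ with upper triangular real
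matrices, and they also treat non-orientable surfaces. The triangular target,
the commutator formula, the reduction to standard curves, and the pair of
equations given by a separating curve are all in their paper. They show by a
series of perturbations that the representations killing a given curve are
nowhere dense in a complete metric space of representations, and then apply
Baire's theorem. As they note, this method gives no explicit example. What is
new here is the invariant $d(\rho)$. It tests every simple closed curve against
one given representation, so the space of representations, the perturbations
and the category argument all disappear, and the example can be written down
with algebraic entries.

That simple loops survive in a metabelian quotient was shown by Zemke
\cite[Example 18]{Zemke}, and is related to a construction of Casson described
in \cite{Livingston}. The use of independent translation parts is in the spirit
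of the Magnus embedding \cite{Magnus}. Our examples, like those of \cite{DG},
are reducible. The results of \cite{CM} on the geometry of the character
variety are neither used nor reproved.

\subsection{Conventions and outline}
Commutators are $[u,v]=uvu^{-1}v^{-1}$. A representation \emph{kills} a closed
curve if the corresponding conjugacy class lies in its kernel. We fix the usual
presentation
\[
\pi_1\Sigma=\langle\, a_1,b_1,\dots,a_g,b_g\mid
[a_1,b_1]\cdots[a_g,b_g]=1\,\rangle,\qquad g\ge2.
\]
The classes of these $2g$ generators form a basis of $H_1(\Sigma;\bz)$.

The one result we quote is the change of coordinates principle, a consequence
of the classification of surfaces \cite[Section 1.3.1]{FM}. It says that a
homeomorphism of $\Sigma$ carries any given essential simple closed curve to
the standard nonseparating curve, or to the standard curve bounding a
subsurface of some genus $k$ with $0<k<g$. On fundamental groups it reads as
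follows.

\begin{lemma}[change of coordinates]\label{coords}
Suppose $\gamma\in\pi_1\Sigma$ is represented by an essential simple closed
curve. There is an automorphism $\phi$ of $\pi_1\Sigma$ such that $\gamma$ or
$\gamma^{-1}$ is conjugate either to $\phi(a_1)$, or to
$\phi([a_1,b_1]\cdots[a_k,b_k])$ for some $k$ with $0<k<g$.
\end{lemma}

Section \ref{s:matrices} records the matrix calculations. Theorem
\ref{maintech} is proved in Section \ref{s:kill}, and the examples are
constructed in Section \ref{s:examples}.

\section{Upper triangular matrices}\label{s:matrices}

Multiplying matrices gives
\begin{equation}\label{product}
M(r,x)M(s,y)=M(rs,\ x+r^2y),\qquad M(r,x)^{-1}=M(1/r,\ -x/r^2).
\end{equation}
Hence $[M(r,x),M(s,y)]=M\bigl(1,(r^2-1)y-(s^2-1)x\bigr)$, and so
\begin{equation}\label{comm}
\prod_i\,[M(r_i,x_i),M(s_i,y_i)]
=M\Bigl(1,\ \sum_i\bigl((r_i^2-1)y_i-(s_i^2-1)x_i\bigr)\Bigr).
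\end{equation}

\begin{lemma}\label{groupB}
The group $B$ is torsion-free. If $M(r,x)$ lies in the subgroup generated by
$M(r_1,x_1),\dots,M(r_n,x_n)\in B$, then $x$ is a $K$--linear combination of
$x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Suppose $M(r,x)^m=I$ with $m\ge1$. Then $r^m=1$, and $r>0$ forces $r=1$. Now
$M(1,x)^m=M(1,mx)$ gives $x=0$. For the second statement, let $W$ be the
$K$--span of $x_1,\dots,x_n$. By \eqref{product}, the elements $M(r,x)\in B$
with $x\in W$ form a subgroup, and it contains the given generators.
\end{proof}

\begin{lemma}\label{noninj}
Every representation $\pi_1\Sigma\to B$ has nontrivial kernel.
\end{lemma}

\begin{proof}
Commutators in $B$ have the form $M(1,x)$, so they commute with each other.
The element $w=\bigl[[a_1,b_1],[a_1^{-1},b_1^{-1}]\bigr]$ is therefore in the
kernel. To see that $w\ne1$, map $\pi_1\Sigma$ to the free group on $u,v$ by
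sending $a_1,b_2$ to $u$, sending $b_1,a_2$ to $v$, and sending any other
generators to $1$. This respects the relation, as $[u,v][v,u]=1$. The image of
$w$ is the nonempty reduced word
\[
uvu^{-1}v^{-1}\cdot u^{-1}v^{-1}uv\cdot vuv^{-1}u^{-1}\cdot v^{-1}u^{-1}vu.
\qedhere
\]
\end{proof}

\section{Representations which kill a simple loop}\label{s:kill}

\begin{proof}[Proof of Theorem \ref{maintech}]
For an automorphism $\phi$ of $\pi_1\Sigma$, the representation
$\rho\circ\phi$ is again admissible. It has the same image as $\rho$, so
$d(\rho\circ\phi)=d(\rho)$. By Lemma \ref{coords} we may thus assume that
$\rho$ kills $a_1$, or kills $[a_1,b_1]\cdots[a_k,b_k]$ for some $k$ with
$0<k<g$.

Write $\rho(a_i)=M(r_i,x_i)$ and $\rho(b_i)=M(s_i,y_i)$. Admissibility gives
$r_i\ne1$ for all $i$. In particular $\rho$ does not kill $a_1$. So it kills
$[a_1,b_1]\cdots[a_k,b_k]$, and by the surface relation it also kills
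$[a_{k+1},b_{k+1}]\cdots[a_g,b_g]$. By \eqref{comm},
\[
\sum_{i=1}^{k}\bigl((r_i^2-1)y_i-(s_i^2-1)x_i\bigr)=0,\qquad
\sum_{i=k+1}^{g}\bigl((r_i^2-1)y_i-(s_i^2-1)x_i\bigr)=0.
\]
All coefficients lie in $K$, and $r_i^2-1\ne0$ because $r_i$ is positive and
not $1$. The first equation does not involve $y_g$ and can be solved for $y_1$.
The second does not involve $y_1$ and can be solved for $y_g$. Thus $y_1$ and
$y_g$ both lie in the $K$--span of the $2g-2$ numbers
$x_1,\dots,x_g,y_2,\dots,y_{g-1}$. By Lemma \ref{groupB} this span contains
$x(\gamma)$ for every $\gamma\in\pi_1\Sigma$, so $d(\rho)\le2g-2$.
\end{proof}

\section{The examples}\label{s:examples}

Positive numbers $t_1,\dots,t_n$ are \emph{multiplicatively independent} if
$t_1^{m_1}\cdots t_n^{m_n}=1$ with $m_i\in\bz$ implies that every $m_i$ is
zero.

\begin{proposition}\label{construct}
Let $r_1,s_1,\dots,r_g,s_g$ be multiplicatively independent positive elements
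of $K$. Let $x_1,y_1,\dots,x_{g-1},y_{g-1},x_g$ be real numbers which are
linearly independent over $K$. Define $y_g$ by
\begin{equation}\label{relation}
\sum_{i=1}^{g}\bigl((r_i^2-1)y_i-(s_i^2-1)x_i\bigr)=0.
\end{equation}
Then $\theta(a_i)=M(r_i,x_i)$ and $\theta(b_i)=M(s_i,y_i)$ define an admissible
representation with $d(\theta)=2g-1$.
\end{proposition}

\begin{proof}
Since $r_g^2\ne1$, equation \eqref{relation} determines $y_g$ as a $K$--linear
combination of the $2g-1$ chosen numbers. By \eqref{comm} the surface relation
holds, so $\theta$ is a representation, and $d(\theta)=2g-1$ by Lemma
\ref{groupB}. If $\gamma$ has homology class $\sum_i(m_ia_i+n_ib_i)$, then
$r(\gamma)=\prod_i r_i^{m_i}s_i^{n_i}$ by \eqref{product}. This equals $1$ only
when the class is zero, so $\theta$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
As shown in the introduction, every $\theta$ given by Proposition
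\ref{construct} satisfies \eqref{notinject}--\eqref{notorsion}. It remains to
choose the parameters.

Take $K=\bq$, and let $r_1,s_1,\dots,r_g,s_g$ be the first $2g$ primes. Put
$\tau=2^{1/(2g-1)}$, and let $x_1,y_1,\dots,x_g$ be
$1,\tau,\dots,\tau^{2g-2}$. These are linearly independent over $\bq$, since
$X^{2g-1}-2$ is irreducible by Eisenstein's criterion. The resulting $\theta$
has its entries in $\bq(\tau)$.

For the last assertion, let $t>1$ be transcendental and take $K=\bq(t)$.
Replace the prime $r_1$ by $t$, which preserves multiplicative independence.
Since $K$ is countable, $\br$ contains $2g-1$ numbers which are linearly
independent over $K$. The resulting $\theta$ has
$\operatorname{tr}\theta(a_1)=t+t^{-1}$, so different values of $t$ give
different characters.
\end{proof}

\begin{example}
In genus two, with $\tau=\sqrt[3]{2}$, the first choice above is
\begin{align*}
\theta(a_1)&=\Mtwo{2}{1/2}{0}{1/2}, &
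\theta(b_1)&=\Mtwo{3}{\tau/3}{0}{1/3},\\
\theta(a_2)&=\Mtwo{5}{\tau^2/5}{0}{1/5}, &
\theta(b_2)&=\Mtwo{7}{(8-3\tau+48\tau^2)/168}{0}{1/7}.
\end{align*}
\end{example}

\end{document}
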